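\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}{Corollary}
\renewcommand{\thecorollaryA}{\Alph{corollaryA}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tB}{\widetilde{B}}

\title[Complexity of Puiseux solutions by counting roots]{Complexity of Puiseux solutions of differential and $q$-difference equations: a proof by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cano, Fortuny Ayuso and Rib\'on proved that the characteristic factors of a Puiseux solution of a differential or $q$-difference equation of order and degree one give a lower bound for the height of its Newton polygon. We give a short proof of their theorem by counting the roots of one explicit series in two variables. It needs no induction along the solution and no analysis of the dicritical exponents. The same series yields their other bounds.
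\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e problem asks how large the degree of an invariant algebraic curve of a plane polynomial differential equation can be; see \cite{CL,Car} for two classical answers. Its local version compares the singularity of a foliation with that of an invariant curve. It was studied by means of desingularization in \cite{CFR21} for branches, and later in \cite{FR} for reducible curves. In \cite{CFR24}, Cano, Fortuny Ayuso and Rib\'on used the Newton polygon instead, which let them include $q$-difference equations. The purpose of this paper is to give a simpler proof of their results.

Let $\sigma$ be either $y(x)\mapsto y'(x)$ or $y(x)\mapsto y(qx)$. Consider a nonzero operator
\[
P=A(x,y)+B(x,y)\,\sigma(y),\qquad A,B\in\C[[x,y]],\quad A(0,0)=B(0,0)=0,
\]
and a Puiseux solution $s$ of $P=0$ with $s(0)=0$. Let $r_1,\dots,r_g$ be the characteristic factors of $s$, and write
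\[
n_k=r_1\cdots r_k,\qquad n_k=1\ \text{ for } k\le 0 .
\]
We denote by $H(P)$ the height of the Newton polygon of $P$, by $H(P,s)$ its height relative to $s$, and by $\nu_0(P)$ the multiplicity of $P$. These notions, and that of dicritical exponent, are recalled in Section~\ref{sec:notation}. The main theorem of \cite{CFR24} is the following.

\begin{theoremA}\label{thm:A}
Let $i_1<\dots<i_d$ be the indices of those characteristic exponents of $s$ which are dicritical. Then
\[
H(P)\ \ge\ H(P,s)\ \ge\ n_g-\sum_{k=1}^{d}\,(n_{i_k}-n_{i_k-1}).
\]
When $\ord s\ge1$, the last expression is also a lower bound for $\nu_0(P)+1$.
\end{theoremA}

Three further bounds are proved in \cite{CFR24}. None of them refers to the dicritical exponents.

\begin{corollaryA}\label{cor:A}
One always has $H(P,s)>n_{g-1}-n_{g-2}$. When $\ord s\ge 1$, one has $\nu_0(P)\ge n_{g-1}-n_{g-2}$.
\end{corollaryA}

The second bound concerns \emph{reasonable} equations (Definition~\ref{def:reasonable}). This class contains every differential equation and excludes only countably many values of~$q$.

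\begin{theoremA}\label{thm:B}
For a reasonable equation, $H(P,s)\ge n_{g-1}$. When $\ord s\ge1$, one has $\nu_0(P)+1\ge n_{g-1}$.
\end{theoremA}

The third bound first appeared in \cite{CFR21}.

\begin{corollaryA}\label{cor:B}
If a germ of singular holomorphic foliation $\mathcal F$ at $0\in\C^2$ leaves invariant a formal branch with characteristic factors $r_1,\dots,r_g$, then $\nu_0(\mathcal F)\ge n_{g-1}$.
\end{corollaryA}

The proof of Theorem~\ref{thm:A} in \cite{CFR24}, the only one we know of, is a descent. It substitutes the terms of $s$ into $P$ one at a time, determines which part of the polygon survives, and computes the new coefficients on each side. From this it derives two inequalities between the top and the bottom of a side, one for the dicritical case and one for the non-dicritical case, and then iterates them.

We replace all these steps by a count. Since $\sum_{k=1}^g(n_k-n_{k-1})=n_g-1$, the central inequality of Theorem~\ref{thm:A} can be written
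\begin{equation}\label{eq:additive}
H(P,s)-1\ \ge\sum_{k\notin\{i_1,\dots,i_d\}}(n_k-n_{k-1}).
\end{equation}
We write down a series $F_\lambda(x,y)$, a sum of difference quotients over the conjugates of $s$. It has at most $H(P,s)-1$ roots of order $\ge\ord s$, and each non-dicritical characteristic exponent supplies $n_k-n_{k-1}$ of them. Both facts are read from one formula, Lemma~\ref{lem:key}. The only results we quote are the Weierstrass preparation theorem and the Newton--Puiseux theorem.

The count is modelled on the description of the roots of $\partial f/\partial y$ by Kuo and Lu \cite{KL} and Merle \cite{Mer}, where the numbers $n_k-n_{k-1}$ already occur. That description was extended to Jacobians in \cite{KP}, and to polar and Jacobian curves of foliations in \cite{Rou,Cor}. In the differential case our $F_\lambda$ is such a Jacobian, and $F_0$ is the usual cofactor of the invariant branch. Sums over conjugates were used to study this cofactor in \cite{BMT,AH}. From \cite{CFR24} we take the definitions, including the splitting of the initial polynomial into two parts. What we add is the observation that the series still makes sense for $q$-difference equations, and that counting its roots proves the bounds, whichever exponents are dicritical.

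To sum up, Theorem~\ref{thm:A} follows from Lemmas~\ref{lem:roots} and~\ref{lem:key} and Proposition~\ref{pro:count}. The three further bounds come from locating one more root of the same series.

\section{Notation and preliminary results}\label{sec:notation}

As in \cite{CFR24}, we fix $q\in\C^*$ with $|q|\neq1$, and a value of $\log q$ which defines the powers $q^\mu$. Set
\[
(\theta,\ \tB,\ \delta_\mu)=
\begin{cases}
(x\sigma,\ B/x,\ \mu)&\text{in the differential case,}\\
(\sigma,\ B,\ q^\mu)&\text{in the $q$-difference case.}
\end{cases}
\]
In both cases $P=A+\tB\,\theta(y)$ and $\theta(x^\mu)=\delta_\mu x^\mu$. The coefficient of $x^\mu$ in a Puiseux series $z$ is written $[z]_\mu$. The letter $\mu$ always stands for a positive rational number.

\subsection{The Newton polygon}
The \emph{cloud} of $P$ is the set of pairs $(\iota,j)$ such that $x^\iota y^j$ occurs in $A$ or in $y\tB$. The \emph{Newton polygon} is the convex hull of the union of the quadrants $(\iota,j)+\mathbb R_{\ge0}^2$ over the cloud. The points of the cloud at which $\iota+\mu j$ is minimal span the \emph{element of co-slope $\mu$}, which is a vertex or a side. Let $T_\mu$ be their largest ordinate. It does not increase with $\mu$, and for small $\mu$ it equals the ordinate $H(P)$ of the leftmost vertex. By definition,
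\[
H(P,s)=T_{\ord s},\qquad \nu_0(P)=\min\{\ord_{(x,y)}A,\ \ord_{(x,y)}B\}.
\]
In the differential case the minimum of $\iota+j$ on the cloud is $\nu_0(P)$, and $\iota\ge-1$. In the $q$-difference case it is at most $\nu_0(P)+1$, and $\iota\geq0$. Hence
\begin{equation}\label{eq:trivial}
H(P)\ge H(P,s),\qquad\text{and}\qquad \nu_0(P)+1\ge T_1\ge H(P,s)\quad\text{if }\ord s\ge1 .
\end{equation}
So in Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:A} only the lower bound for $H(P,s)$ needs proof. If $s=0$, then $A(x,0)=0$ and all heights are at least $1$, which is all that is claimed. We assume $s\ne0$ from now on.

\subsection{The initial polynomial}
Let $s_{<\mu}$ be the sum of the terms of $s$ of exponent less than $\mu$, let $C$ be an indeterminate, and put
\[
y_\mu=s_{<\mu}+Cx^\mu .
\]
We compute with Puiseux series over $\C(C)$, and write $o(1)$ for any such series of positive order.

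Replacing $y$ by $s_{<\mu}+y$ turns $P$ into an operator $A^*+\tB^*\theta(y)$. Let $w=w(\mu)$ be the minimum of $\iota+\mu j$ on its cloud. Then
\[
A^*(x,Cx^\mu)=x^w\big(\alpha_\mu(C)+o(1)\big),\qquad \tB^*(x,Cx^\mu)=x^{w-\mu}\big(\beta_\mu(C)+o(1)\big)
\]
for two polynomials $\alpha_\mu,\beta_\mu$ which are not both zero.

\begin{definition}
The \emph{initial polynomial} at $\mu$ is $\Phi_\mu=\alpha_\mu+\delta_\mu C\beta_\mu$. The exponent $\mu$ is \emph{dicritical} if $\Phi_\mu=0$.
\end{definition}

Thus $\Phi_\mu$ and $\beta_\mu$ are not both zero, and
\begin{equation}\label{eq:initial}
P(y_\mu)=x^w\big(\Phi_\mu+o(1)\big),\qquad \tB(x,y_\mu)=x^{w-\mu}\big(\beta_\mu+o(1)\big).
\end{equation}
If $\mu\le\ord s$, then $s_{<\mu}=0$ and the operator is $P$ itself, so that
\begin{equation}\label{eq:degrees}
\deg\Phi_\mu\le T_\mu,\qquad \deg\beta_\mu\le T_\mu-1 .
\end{equation}

\subsection{Characteristic exponents and conjugates}
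Read the exponents of $s$ in increasing order. The \emph{characteristic exponents} $\mu_1<\dots<\mu_g$ are those at which the least common denominator grows. At $\mu_k$ it passes from $n_{k-1}$ to $n_k=r_kn_{k-1}$, which defines the \emph{characteristic factor} $r_k\geq2$. Equivalently, $r_k$ is the denominator of $n_{k-1}\mu_k$. We put $n=n_g$.

Let $\varepsilon$ be the automorphism $x^\mu\mapsto e^{2\pi i\mu}x^\mu$ of the field of Puiseux series. The \emph{conjugates} of a series $z$ are the series $\varepsilon^hz$, $h\in\mathbb Z$. Their number is the least common denominator of the exponents of $z$. Let $S$ be the set of the $n$ conjugates of $s$. As $\varepsilon$ fixes $A$ and $\tB$ and commutes with $\theta$, every $u\in S$ is a solution of $P=0$. Define
\begin{gather*}
S_\mu=\{u\in S:\ord(u-s)\ge\mu\},\qquad \Sigma_\mu=\{[u]_\mu:u\in S_\mu\},\\
\Pi_\mu(C)=\sum_{u\in S_\mu}\frac1{C-[u]_\mu},\qquad
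\kappa_\mu=\sum_{u\in S}\delta_{\min\{\mu,\,\ord(u-s)\}} .
\end{gather*}
The rational function $\Pi_\mu$ is nonzero and has degree $-1$.

Suppose that $\mu=\mu_k$, and let $a=[s]_\mu\neq0$. Then $\varepsilon^hs\in S_\mu$ if and only if $n_{k-1}$ divides $h$. The corresponding coefficients $e^{2\pi ih\mu}a$ run through the roots of $C^{r_k}-a^{r_k}$, each one $n/n_k$ times. Therefore $0\notin\Sigma_{\mu_k}$ and
\begin{equation}\label{eq:Pi}
\Pi_{\mu_k}=\frac{n}{n_{k-1}}\cdot\frac{C^{r_k-1}}{C^{r_k}-a^{r_k}} .
\end{equation}

\begin{definition}
The \emph{level} of a Puiseux series $z$ is $\max_{u\in S}\ord(z-u)$.
\end{definition}

Conjugate series have the same level. The order of $z$ is at least the smaller of its level and $\ord s$. If $\ord(z-s)\ge\mu$ and $[z]_\mu\notin\Sigma_\mu$, then $z$ has level $\mu$.

\subsection{Roots}
By the Weierstrass and Newton--Puiseux theorems (see \cite{Wall}), a nonzero $G\in\C[[x,y]][x^{-1}]$ can be written as $x^m\,U\prod_z(y-z)$. Here $m\in\mathbb Z$, $U$ is a unit of $\C[[x,y]]$, and the $z$ are finitely many Puiseux series without constant or polar terms. We call them the \emph{roots} of $G$, and always count them with multiplicity. They are permuted by $\varepsilon$.

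For any Puiseux series $z$ we have
\begin{equation}\label{eq:factor}
y_\mu-z=
\begin{cases}
x^\mu\big(C-[z]_\mu+o(1)\big)&\text{if }\ord(z-s)\ge\mu,\\
x^{\ord(z-s)}\big(c+o(1)\big),\ c\in\C^*,&\text{otherwise.}
\end{cases}
\end{equation}
Multiplying over the roots of $G$ gives the following standard fact.

\begin{lemma}\label{lem:roots}
The coefficient of the lowest power of $x$ in $G(x,y_\mu)$ is a nonzero constant times $\prod(C-[z]_\mu)$, where $z$ runs over the roots of $G$ with $\ord(z-s)\ge\mu$.\qed
\end{lemma}

\subsection{The auxiliary series}
For $\lambda\in\C$, define
\begin{equation}\label{eq:F}
F_\lambda(x,y)=\lambda\tB(x,y)+\sum_{u\in S}\frac{A(x,y)+\tB(x,y)\,\theta(u)}{y-u}.
\end{equation}
Each numerator vanishes at $y=u$, because $u$ is a solution. So each quotient lies in $x^{-1}\C[[x^{1/n},y]]$. The quotients are permuted by $\varepsilon$, and hence $F_\lambda\in x^{-1}\C[[x,y]]$.

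\begin{lemma}\label{lem:key}
For every $\mu$ and $\lambda$ we have $F_\lambda(x,y_\mu)=x^{w-\mu}\big(\gamma_{\mu,\lambda}+o(1)\big)$, where
\[
\gamma_{\mu,\lambda}=\Phi_\mu\Pi_\mu+(\lambda-\kappa_\mu)\,\beta_\mu .
\]
This is a polynomial in $C$. For fixed $\mu$, it is zero for at most one $\lambda$.
\end{lemma}

\begin{proof}
At $y=y_\mu$, the numerator in \eqref{eq:F} equals $P(y_\mu)-\tB(x,y_\mu)\,\theta(y_\mu-u)$. Thus
\[
F_\lambda(x,y_\mu)=P(y_\mu)\sum_{u\in S}\frac1{y_\mu-u}
+\tB(x,y_\mu)\bigg(\lambda-\sum_{u\in S}\frac{\theta(y_\mu-u)}{y_\mu-u}\bigg).
\]
By \eqref{eq:factor}, the first sum is $x^{-\mu}(\Pi_\mu+o(1))$ and the second is $\kappa_\mu+o(1)$. The formula now follows from \eqref{eq:initial}. All coefficients of $F_\lambda(x,y_\mu)$ are polynomials in $C$, so $\gamma_{\mu,\lambda}$ is one. The last assertion holds because $\Phi_\mu\Pi_\mu$ and $\beta_\mu$ are not both zero.
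\end{proof}

\subsection{Some examples}
Let $f=\prod_{u\in S}(y-u)$. For the algebraic equation $P=f$ we get $F_\lambda=\partial f/\partial y$, the series studied in \cite{KL,Mer}. For a differential equation,
\[
F_\lambda\,dx\wedge dy=(A\,dx+B\,dy)\wedge\Big(\frac{df}{f}-\lambda\frac{dx}{x}\Big).
\]

Now let $s=x^{3/2}$ and $\delta=\delta_{3/2}$, for either operator $\sigma$. If $P=y^2-x^3+y\,(\theta(y)-\delta y)$, then $\Phi_{3/2}=C^2-1$ and $F_\lambda=(\lambda+2-2\delta)\,y$. There is one root, of level $3/2$, and $H(P,s)=2$. If $P=x\,(\theta(y)-\delta y)$, then $3/2$ is dicritical and $F_\lambda=(\lambda-2\delta)\,x$. There is no root, and $H(P,s)=1$.

\section{Main result}

We say that a property holds for \emph{generic} $\lambda$ if it fails for only finitely many $\lambda\in\C$.

\begin{proposition}\label{pro:count}
Fix $\mu\le\ord s$. For generic $\lambda$, the series $F_\lambda$ is nonzero and:
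\begin{enumerate}
\item it has at most $T_\mu-1$ roots of order $\ge\mu$;
\item if $\mu_k$ is not dicritical, it has at least $n_k-n_{k-1}$ roots of level $\mu_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For generic $\lambda$ we have $\gamma_{\mu,\lambda}\ne0$, so $F_\lambda\neq0$. By Lemmas~\ref{lem:roots} and~\ref{lem:key}, the number of roots of order $\ge\mu$ is $\deg\gamma_{\mu,\lambda}$. This is at most $T_\mu-1$, by \eqref{eq:degrees} and because $\Pi_\mu$ has degree $-1$.

(2) Let $\Sigma=\Sigma_{\mu_k}$. For $\lambda=\kappa_{\mu_k}$, the polynomial $\gamma_{\mu_k,\lambda}$ equals $\Phi_{\mu_k}\Pi_{\mu_k}$. It is nonzero by hypothesis, and divisible by $C^{r_k-1}$ by \eqref{eq:Pi}. So it has at least $r_k-1$ zeros outside $\Sigma$, counted with multiplicity.

The same is then true for generic $\lambda$. Indeed, the number of zeros outside $\Sigma$ is the degree minus the multiplicities at the points of $\Sigma$. Every Taylor coefficient of $\gamma_{\mu_k,\lambda}$ is an affine function of $\lambda$, so those which are nonzero at $\lambda=\kappa_{\mu_k}$ are nonzero for generic $\lambda$. Hence the degree does not drop and these multiplicities do not rise.

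By Lemma~\ref{lem:roots}, $F_\lambda$ has at least $r_k-1$ roots $s_{<\mu_k}+cx^{\mu_k}+\cdots$ with $c\notin\Sigma$. They have level $\mu_k$. The series $s_{<\mu_k}$ has $n_{k-1}$ distinct conjugates, so the powers of $\varepsilon$ turn these roots into $n_{k-1}$ disjoint families. This gives $n_{k-1}(r_k-1)=n_k-n_{k-1}$ roots of level $\mu_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Apply Proposition~\ref{pro:count} with $\mu=\ord s$ and a generic $\lambda$. The roots given by (2) have order $\geq\ord s$, because $\mu_k\ge\ord s$. Those belonging to different $k$ are distinct, because their levels differ. By (1), their total number is at most $H(P,s)-1$. This is \eqref{eq:additive}, and the other assertions follow from \eqref{eq:trivial}.\qed

\subsection{Bounds that ignore the dicritical exponents}
The remaining results need one more root of $F_\lambda$. To find it, put
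\[
\psi_\mu=-\frac{\gamma_{\mu,0}}{\beta_\mu}=\kappa_\mu-\frac{\Phi_\mu\Pi_\mu}{\beta_\mu}\ \in\ \C(C)\cup\{\infty\},
\]
where $\infty$ counts as a constant. If $\mu$ is dicritical, then $\psi_\mu$ is the constant $\kappa_\mu$. These functions take the place of the residues used in \cite{CFR24}.

\begin{lemma}\label{lem:constant}
Let $\eta<\eta'$ be positive rationals with $\psi_\eta\ne\psi_{\eta'}$. Then $\psi_\mu$ is non-constant for some $\mu\in[\eta,\eta']$.
\end{lemma}

\begin{proof}
Write $F_\lambda(x,s+y)=\sum(f_{\iota j}+\lambda b_{\iota j})\,x^\iota y^j$. Consider the points $(\iota,j)$ with $(f_{\iota j},b_{\iota j})\ne(0,0)$, and let $E_\mu$ be the set of those at which $\iota+\mu j$ is minimal. Substitute $y=y_\mu-s=x^\mu(C-[s]_\mu+o(1))$ and compare with Lemma~\ref{lem:key}. We obtain
\[
\gamma_{\mu,0}+\lambda\beta_\mu=\sum_{(\iota,j)\in E_\mu}(f_{\iota j}+\lambda b_{\iota j})\,(C-[s]_\mu)^j .
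\]
So, if $\psi_\mu$ is constant, it equals $-f_{\iota j}/b_{\iota j}$ at every point of $E_\mu$.

List in increasing order $\eta$, $\eta'$ and the co-slopes between them of the sides of the Newton polygon of these points. This is a finite list of rationals, and the sets $E_\mu$ of two consecutive members share a vertex. If $\psi_\mu$ were constant for every member, we would get $\psi_\eta=\psi_{\eta'}$.
\end{proof}

\begin{proposition}\label{pro:extra}
Let $\eta<\eta'$ be positive rationals with $\psi_\eta\ne\psi_{\eta'}$. Assume that no $\mu_k$ with $\eta<\mu_k$ and $k<g$ is dicritical. Then, for generic $\lambda$, the series $F_\lambda$ has at least $n_{g-1}$ roots of level $\ge\eta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:constant}, $\psi_\mu$ is non-constant for some $\mu\ge\eta$. A generic $\lambda$ is then equal to $\psi_\mu(c)$ for some $c\in\C\setminus(\Sigma_\mu\cup\{0\})$, and $c$ is a zero of $\gamma_{\mu,\lambda}=(\lambda-\psi_\mu)\beta_\mu$. By Lemma~\ref{lem:roots}, $F_\lambda$ has a root $z=s_{<\mu}+cx^\mu+\cdots$, of level $\mu$.

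Let $k$ be the number of characteristic exponents $\le\mu$. Since $c\neq0$, every exponent $\le\mu$ of $s$ occurs in $z$. So $z$ has at least $n_k$ conjugates, all of them roots of level $\mu$. This suffices if $k\ge g-1$. Otherwise, Proposition~\ref{pro:count}(2) provides $n_{g-1}-n_k$ further roots, of levels $\mu_{k+1},\dots,\mu_{g-1}$.
\end{proof}

\begin{corollary}\label{cor:two}
If $\mu_j<\mu_g$ are the last two dicritical characteristic exponents and $\kappa_{\mu_j}\ne\kappa_{\mu_g}$, then $H(P,s)>n_{g-1}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pro:extra} with $\eta=\mu_j$ and $\eta'=\mu_g$, and then Proposition~\ref{pro:count}(1) with $\mu=\ord s$.
\end{proof}

To compute $\kappa_{\mu_g}-\kappa_{\mu_j}$, write $e_k=n\mu_k$. Put $\rho_i=r_k$ if $i=e_k$, and $\rho_i=1$ for all other $i$. In passing from $\kappa_{i/n}$ to $\kappa_{(i+1)/n}$, only the terms with $u\in S_{(i+1)/n}$ change. For $i<e_g$ there are $\rho_{i+1}\cdots\rho_{e_g}$ of them. Hence
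\begin{equation}\label{eq:kappa}
\kappa_{\mu_g}-\kappa_{\mu_j}=\sum_{i=e_j}^{e_g-1}\rho_{i+1}\cdots\rho_{e_g}\,\big(\delta_{(i+1)/n}-\delta_{i/n}\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:A}]
For $g\le1$ the claim is $H(P,s)>0$, which follows from \eqref{eq:additive}. Let $g\ge2$. If $\mu_{g-1}$ or $\mu_g$ is not dicritical, the claim follows again from \eqref{eq:additive}, because $n_g-n_{g-1}\ge n_{g-1}$. If both are dicritical, \eqref{eq:kappa} gives
\[
\kappa_{\mu_g}-\kappa_{\mu_{g-1}}=r_g\,(\delta_{\mu_g}-\delta_{\mu_{g-1}}).
\]
This is nonzero (recall that $|q|\ne1$), so Corollary~\ref{cor:two} applies.
\end{proof}

\subsection{Reasonable equations and proof of Theorem \ref{thm:B}}

\begin{definition}[\cite{CFR24}]\label{def:reasonable}
Every differential equation is \emph{reasonable}. A $q$-difference equation is \emph{reasonable} when $q^{1/n}$ is a root of none of the polynomials
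\[
U_{k,l}(t)=\sum_{i=k}^{l}\rho_{i+1}\cdots\rho_l\;t^{\,i-k},\qquad 1\le k\le l .
\]
\end{definition}

For a reasonable equation, $\kappa_{\mu_j}\ne\kappa_{\mu_g}$ whenever $j<g$. Indeed, \eqref{eq:kappa} is positive in the differential case. In the $q$-difference case it equals $r_g\,t^{e_j}(t-1)\,U_{e_j,e_g-1}(t)$ with $t=q^{1/n}$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $g=0$ the claim follows from \eqref{eq:additive}. For $g\geq1$ there are three cases.
\begin{itemize}
\item[(i)] If $\mu_g$ is not dicritical, \eqref{eq:additive} gives $H(P,s)>n_g-n_{g-1}\ge n_{g-1}$.
\item[(ii)] If $\mu_g$ and some other characteristic exponent are dicritical, Corollary~\ref{cor:two} gives $H(P,s)>n_{g-1}$.
\item[(iii)] If $\mu_g$ is the only dicritical characteristic exponent, \eqref{eq:additive} gives $H(P,s)\ge n_{g-1}$.\qedhere
\end{itemize}
\end{proof}

\section{Multiplicity and height}

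Let $\mathcal F$ be defined by $A\,dx+B\,dy$, with $A$ and $B$ coprime, so that $\nu_0(\mathcal F)=\nu_0(P)$ for $P=A+By'$. Choose coordinates in which the invariant branch is not tangent to $x=0$. It is then parametrized by a solution $s$ with $\ord s\ge1$, and its characteristic factors are those of $s$. Theorem~\ref{thm:B} gives $\nu_0(\mathcal F)\ge n_{g-1}-1$. As in \cite{CFR24}, the missing unit is gained from a vertex of abscissa $-1$.

\begin{proof}[Proof of Corollary \ref{cor:B}]
Write $\nu=\nu_0(\mathcal F)$. Since $\nu\ge1$, we may assume $g\ge2$. By \eqref{eq:trivial}, $\nu+1\ge T_1\ge H(P,s)$. So the claim follows from the proof of Theorem~\ref{thm:B} in cases (i) and (ii), and also in case (iii) if $T_1\le\nu$.

It remains to treat case (iii) with $T_1=\nu+1$. Then $(-1,\nu+1)$ belongs to the cloud, and it can only come from $y\tB$. Thus $\deg\beta_1=\nu\ge\deg\alpha_1$, and $\Phi_1/\beta_1=C+O(1)$ as $C\to\infty$. Since $S_1=S$, we have $\kappa_1=n$ and $\Pi_1=n/C+O(C^{-2})$. Therefore $\psi_1(\infty)=n-n=0$, whereas $\psi_{\mu_g}=\kappa_{\mu_g}>0$.

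Proposition~\ref{pro:extra}, with $\eta=1$ and $\eta'=\mu_g$, now gives $n_{g-1}$ roots of $F_\lambda$ of level $\geq 1$, hence of order $\ge1$. By Proposition~\ref{pro:count}(1), $n_{g-1}\le T_1-1=\nu$.
\end{proof}

\end{document}
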